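\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand*{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand*{\IP}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}
\newcommand*{\A}{\mathcal A}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\E}{\mathcal E}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cred}{\mathrm C^*_{\mathrm r}}
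\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\Cb}{\mathrm{C_b}}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\ddp}{\,\mathrm d'}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title[Clifford theory for Fell bundles]{Clifford theory and the
  Effros--Hahn Conjecture for Fell bundles over amenable groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every ideal in the section \(\Cst\)-algebra of a Fell
  bundle over an amenable, Hausdorff, locally compact groupoid is an
  intersection of kernels of representations induced from closed
  subgroups of isotropy groups, where the inducing representations
  admit no nontrivial system of imprimitivity.  These are irreducible,
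  and they restrict to factor representations on the unit fibre and
  over all closed normal subgroups.  We assume neither saturation nor
  any kind of countability.  This gives an Effros--Hahn theorem for
  arbitrary Fell bundles.  Unlike the classical theorem, it also has
  content for simple coefficient algebras and for group
  \(\Cst\)-algebras.  We show by examples that intersections are
  needed and that the factors cannot always be chosen of type~I.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let~\(\A\) be a Fell bundle over a Hausdorff, locally compact
groupoid~\(G\) with a Haar system, and let~\(A\) be the
\(\Cst\)-algebra of its sections over the unit space.  Buss, Holkar
and Meyer~\cite{BHM} develop the representation theory of
\(\Cst(G,\A)\) without saturation or countability assumptions.  They
describe the ideals in \(\Cst(G,\A)\) that are generated by ideals
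in~\(A\), and they build a quasi-orbit map, with the Effros--Hahn
Conjecture in view.  Here we show where all the other ideals come from
when~\(G\) is amenable.

The generalised Effros--Hahn Conjecture~\cite{EH} says that the
primitive ideals of a separable crossed product \(A\rtimes G\) by an
amenable group are induced from stabilisers of primitive ideals
of~\(A\).  It was proved by Sauvageot~\cite{Sau} for discrete groups
and by Gootman and Rosenberg~\cite{GR} in general; see
also~\cite{Wil}.  Renault~\cite{Ren} carried the method over to
groupoid crossed products, and Ionescu and Williams~\cite{IW} deduced
the conjecture for \(\Cst\)-algebras of second countable, amenable
groupoids.  Separable, saturated Fell bundles are reduced to groupoid
crossed products in~\cite{IKSW}.  Finer results are available for
\'etale groupoids~\cite{CN} and for Abelian isotropy~\cite{vWW}.

The classical theorem has two limitations.  Its proof rests on direct
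integrals and Borel cross sections, which need separability.  And it
says nothing if~\(A\) is simple, because then the only stabiliser is
the whole group.  Clifford theory for finite groups~\cite{Cli} goes
much further.  There every irreducible representation is induced from
a \emph{primitive} one, that is, from one without a nontrivial system
of imprimitivity.  Mackey's analysis~\cite{Mac} imitates this
reduction for locally compact groups, but it stops when it meets an
ergodic action that is not transitive.

Our main result, Theorem~\ref{the:main}, says that this obstacle
disappears on the level of ideals:
\begin{quote}
  \emph{If~\(G\) is amenable, then every ideal in \(\Cst(G,\A)\) is an
    intersection of kernels of representations \(\Ind_K^G\sigma\),
    where~\(K\) is a closed subgroup of an isotropy group
    and~\(\sigma\) is a primitive representation of~\(\A|_K\).}
\end{quote}
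Primitivity rules out all systems of imprimitivity, transitive or not.
It forces~\(\sigma\) to be irreducible and to restrict to a factor
representation of the unit fibre.  The classical theorem only controls
the kernel of this restriction.  As far as we know, the statement
about factor representations is new even for separable crossed
products by locally compact groups, and the Effros--Hahn statement
that follows from it is new for nonseparable ones.

Section~\ref{sec:induced} defines induced representations for
arbitrary Fell bundles.  Section~\ref{sec:primitive} introduces
primitive representations and states the main theorem.
Section~\ref{sec:transitive} proves an imprimitivity theorem for
transitive groupoids.  These preparations adapt standard methods from
\cite{FD,Gre,IW2,MRW}.  We give proofs because we need them for
unsaturated, nonseparable bundles over groupoids.

Section~\ref{sec:isotropy} reduces the theorem to isotropy groups.  We
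cut a state into pieces, using a partition of unity that varies slowly
along orbits.  A limit of such pieces lives on a single orbit.  This
compactness argument replaces the measure theory in the earlier
proofs.  Cutting with square roots of F\o lner functions is familiar
from operator norm localisation~\cite{Sak}.

Section~\ref{sec:groups} treats Fell bundles over a group and contains
the main new idea.  Passing to smaller and smaller subgroups as for
finite groups does not work: the process may be infinite, and each step
loses a little norm.  We replace the norm by an upper semicontinuous
function on the space of closed subgroups, in which the loss is paid
once and for all.  Then we take a minimal subgroup where this function
is maximal.

In Section~\ref{sec:stabilisers}, we deduce an Effros--Hahn theorem
for stabilisers of prime ideals.  We show that the quasi-orbit space
of~\cite{BHM} describes all ideals if these stabilisers are trivial,
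and we treat twisted groupoids with nilpotent isotropy.

Section~\ref{sec:examples} contains two counterexamples.  The first
shows that the inducing representations cannot always be multiples of
irreducible representations on the unit fibre.  The second shows that
a single primitive ideal need not be induced.  So our theorem does not
contain the assertion in~\cite{GR,IW} about each individual primitive
ideal of a separable algebra.  We do not know whether each such ideal
is induced from a primitive representation.  We prove this only for
locally closed primitive ideals.

\section{Induced representations of Fell bundles}
\label{sec:induced}

Let~\(G\) be a Hausdorff, locally compact groupoid with a left Haar
system~\(\alpha\), and let~\(\tilde\alpha\) be its image under
inversion.  Write \(G_x=s^{-1}(x)\), \(G^x=r^{-1}(x)\) and
\(G_x^x=G_x\cap G^x\).  Let~\(\A\) be a Fell bundle over~\(G\) as in
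\cite[Section~3]{BHM}.  We also write~\(\A\) for its restrictions to
subgroups and its pull-backs to transformation groupoids.  Let
\(A=\Cont_0(G^0,\A)\), with fibres \(A_x=\A_x\).  The operations on
\(\Cc(G,\A)\) are
\[
  (F*F')(g)=\int F(\gamma)F'(\gamma^{-1}g)\dd\alpha^{r(g)}(\gamma),
  \qquad F^*(g)=F(g^{-1})^*.
\]
Ideals are closed and two-sided.  Representations are nondegenerate
and act on Hilbert spaces of any dimension.  Spaces of compactly
supported sections carry the inductive limit topology.  A compactly
supported section over a closed subset extends to a global one; the
extension may be chosen with at most twice the supremum norm and with
support in a given neighbourhood of the original support.

We use the following results from~\cite{BHM}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \label{F1} Take a left \(\Cc(G,\A)\)-module with a positive
  semidefinite inner product.  Assume that
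  \(\ip{F^*\xi}{\eta}=\ip{\xi}{F\eta}\), that this is continuous
  in~\(F\), and that the vectors~\(F\xi\) span a dense subspace.  Then
  the action extends to a representation of \(\Cst(G,\A)\) on the
  Hausdorff completion.  The algebras \(A\) and~\(\Cb(G^0)\) act on
  \(\Cst(G,\A)\) by multipliers (Section~6).
\item \label{F2} The algebra \(\Cc(G,\A)\) has a two-sided approximate
  unit (Section~7.6).
\item \label{F3} For a group~\(H\), representations of \(\Cst(H,\A)\)
  correspond to strongly continuous representations~\(\pi\) of the
  bundle by \(\pi(f)=\int\pi(f(h))\ddp h\) (Section~12).  Here
  \(\mathrm d'h=\Delta(h)^{-1/2}\dd h\), with the left Haar
  measure~\(\mathrm dh\).  The measure~\(\mathrm d'h\) is invariant
  under inversion.
\item \label{F4} For a locally compact \(H\)-space~\(\Omega\), the
  algebra \(\Cst(H\ltimes\Omega,\A)\) is the section algebra of the
  Fell bundle over~\(H\) with fibres \(\Cont_0(\Omega,\A_h)\)
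  (Section~13).
\end{enumerate}
By \ref{F3} and~\ref{F4}, representations of
\(\Cst(H\ltimes\Omega,\A)\) correspond to pairs \((\pi,M)\) of
representations of \(\A\) and~\(\Cont_0(\Omega)\) on the same Hilbert
space with
\[
  \pi(b)M(u)=M(h\cdot u)\pi(b)\qquad\text{for }b\in\A_h,
\]
where \((h\cdot u)(\omega)=u(h^{-1}\omega)\).  We call \((\pi,M)\) a
\emph{system over~\(\Omega\)}.  Both \(\Cst(H,\A)\)
and~\(\Cb(\Omega)\) act on \(\Cst(H\ltimes\Omega,\A)\) by multipliers.

Let \(K\subseteq G_x^x\) be a closed subgroup and
\(\E_x=\Cc(G_x,\A)\).  Then \(\Cc(G,\A)\) acts on~\(\E_x\) by left
convolution.  For \(f,g\in\E_x\) and \(k\in\Cc(K,\A)\), let
\[
  \ip{f}{g}_K(\kappa)=\int f(z)^*g(z\kappa)\dd\tilde\alpha_x(z),
  \qquad
  (f\cdot k)(z)=\int_K f(z\kappa)k(\kappa^{-1})\dd\kappa.
\]
This is a right module structure with
\(\ip{f}{g\cdot k}_K=\ip{f}{g}_K*k\) and
\(\ip{f}{g}_K^*=\ip{g}{f}_K\).  In addition,
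\(\ip{f}{F*g}_K=\ip{F^**f}{g}_K\) for \(F\in\Cc(G,\A)\).

\begin{lemma}
  \label{lem:positive}
  Let~\(\sigma\) be a representation of \(\Cst(K,\A)\) on~\(\Hils\).
  Then
  \[
    \ip{f\otimes v}{g\otimes v'}=\ip{v}{\sigma(\ip{f}{g}_K)v'}
  \]
  defines a positive semidefinite inner product on \(\E_x\odot\Hils\).
\end{lemma}

\begin{proof}
  Given \(f_1,\dotsc,f_n\in\E_x\), choose \(b\ge0\) in \(\Cc(G_x)\)
  with \(\int_K b(z\lambda)\dd\lambda=1\) on their supports.  Insert
  this factor into \(\sigma(\ip{f_i}{f_j}_K)\).  Substituting
  \(z\lambda^{-1}\) for~\(z\), then \(\lambda\kappa\) for~\(\kappa\),
  and then \(\lambda^{-1}\) for~\(\lambda\) gives
  \[
    \sigma(\ip{f_i}{f_j}_K)=\int b(z)\int_K\int_K
    \sigma\bigl(f_i(z\lambda)^*f_j(z\kappa)\bigr)
    \ddp\lambda\ddp\kappa\dd\tilde\alpha_x(z).
  \]
  So it suffices to show that \((\sigma(a_i^*a_j))_{i,j}\ge0\) for
  finitely many \(a_i\in\A_{g_i}\) with \(g_i\in zK\).  Let
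  \(g_0=r(z)\).  The fibres of~\(\A\) form a \(\Cst\)-category, so the
  matrices \((c_{ij})_{i,j\ge0}\) with \(c_{ij}\in\A_{g_i^{-1}g_j}\)
  form a \(\Cst\)-algebra (see~\cite{GLR}).  The matrix
  \((a_i^*a_j)\) is~\(a^*a\), where~\(a\) has the entries~\(a_j\) in
  row~\(0\).  It lies in the corner \(i,j\ge1\), and~\(\sigma\)
  applied entrywise is a \(^*\)-homomorphism on this corner.
\end{proof}

\begin{definition}
  The \emph{induced representation} \(\Ind_K^G\sigma\) is the
  representation of \(\Cst(G,\A)\) on the Hausdorff completion of
  \(\E_x\odot\Hils\) given by \ref{F1} and~\ref{F2}.
\end{definition}

\begin{lemma}
  \label{lem:induction}
  Let \(K\subseteq H\subseteq G_x^x\) be closed subgroups.
  \begin{enumerate}
  \item \label{ind1} If \(\ker\sigma=\bigcap_i\ker\sigma_i\), then
    \(\ker\Ind_K^G\sigma=\bigcap_i\ker\Ind_K^G\sigma_i\).
  \item \label{ind2} \(\Ind_H^G\Ind_K^H\sigma\cong\Ind_K^G\sigma\).
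  \item \label{ind3} Let \((\sigma,N)\) be a system over a
    \(K\)-space~\(X\).  Then there is a system
    \((\Ind_K^H\sigma,\tilde N)\) over \(H\times_K X\).  If
    \(u\in\Cont_0(H/K)\) is pulled back to \(H\times_K X\), then
    \(\tilde N(u)\) is pointwise multiplication by~\(u\) on
    \(\Cc(H,\A)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Inducing a faithful representation shows that~\(\E_x\) completes to
  a Hilbert \(\Cst(K,\A)\)-module on which \(\Cst(G,\A)\) acts.  The
  kernel of \(\Ind_K^G\sigma\) consists of all~\(b\) with
  \(\ip{f}{bg}_K\in\ker\sigma\) for all \(f,g\).  This
  gives~\ref{ind1}.

  For \(k,l\in\Cc(H,\A)\), the section \(\ip{f\cdot k}{g\cdot l}_K\)
  is the restriction of \(k^**\ip{f}{g}_H*l\) to~\(K\).  So
  \(f\otimes(k\otimes v)\mapsto(f\cdot k)\otimes v\) is an isometric
  intertwiner.  Its range is dense by Lemma~\ref{lem:units}.\ref{u1}
  below, whose proof is independent of this lemma.  This
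  gives~\ref{ind2}.

  For~\ref{ind3}, view~\(X\) as a closed \(K\)-invariant subset of
  \(\Omega=H\times_K X\).  Then \((\sigma,N)\) is a representation of
  the bundle \((\Cont_0(\Omega,\A_h))_{h\in H}\) restricted to~\(K\).
  Inducing it to~\(H\) gives a system over~\(\Omega\).  Its Hilbert
  space is spanned by the vectors \((fF)\otimes v\) for
  \(f\in\Cc(H,\A)\) and \(F\in\Cont_0(\Omega)\), where \((fF)(h)\) is
  the product of \(f(h)\) and~\(F\) in this order.  The map
  \((fF)\otimes v\mapsto f\otimes N(F|_X)v\) is a unitary onto the
  Hilbert space of \(\Ind_K^H\sigma\), and it intertwines the
  representations of~\(\A\).  The last claim holds because
  \(h^{-1}\cdot u\) has the constant value \(u(hK)\) on~\(X\).
\end{proof}

\section{Primitive representations}
\label{sec:primitive}

\begin{definition}
  Let~\(\A\) be a Fell bundle over a locally compact group~\(K\).  A
  nonzero representation~\(\sigma\) of~\(\A\) is \emph{primitive}
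  if, for each system \((\sigma,N)\) over a locally compact
  \(K\)-space, all values of~\(N\) are scalar operators.
\end{definition}

This use of the word comes from finite group theory.  It is not the
same as having a primitive kernel.

\begin{proposition}
  \label{pro:factor}
  Let~\(\sigma\) be primitive.  Then~\(\sigma\) is irreducible.  For
  each closed normal subgroup \(R\subseteq K\), the von Neumann
  algebra \(\sigma(\A|_R)''\) is a factor.
\end{proposition}

\begin{proof}
  A projection that commutes with~\(\sigma\) gives a system over two
  fixed points.  So~\(\sigma\) is irreducible.

  Let~\(z\) be a central projection in
  \(\mathcal M=\sigma(\A|_R)''\).  For \(g\in K\), let~\(z_g\) be the
  projection onto the closed span of \(\sigma(\A|_{gR})z\Hils\).  Let
  \(b\in\A_h\).  Then~\(\sigma(b)\) maps \(z_g\Hils\) into
  \(z_{hg}\Hils\), and~\(\sigma(b)^*\) maps \(z_{hg}\Hils\) into
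  \(z_g\Hils\).  Thus
  \begin{equation}
    \label{eq:zg}
    \sigma(b)z_g=z_{hg}\sigma(b).
  \end{equation}
  Since~\(R\) is normal, it follows that~\(z_g\) commutes
  with~\(\mathcal M\).  It is the supremum of the range projections of
  the operators \(\sigma(c)z\sigma(c)^*\in\mathcal M\) for
  \(c\in\A|_{gR}\).  So~\(z_g\) is central in~\(\mathcal M\).  The
  range of~\(z_g\) is spanned by vectors that depend continuously
  on~\(g\).  Hence \(g\mapsto\ip{v}{z_gv}\) is lower semicontinuous for
  each \(v\in\Hils\), and we may form the weak integrals
  \(z(u)=\int u(g)z_g\dd g\) for \(u\in\Cc(K)\).

  Let~\(X\) be the weak\(^*\) compact \(K\)-space of all
  \(x\in L^\infty(K)\) with \(0\le x\le1\).  The operators~\(z(u)\)
  commute, and \(0\le z(u)\le\int u\) for \(u\ge0\).  So there is a
  representation~\(N\) of \(\Cont(X)\) that maps the function
  \(x\mapsto\int ux\) to~\(z(u)\).  By~\eqref{eq:zg}, \((\sigma,N)\)
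  is a system.  Therefore, each~\(z(u)\) is a scalar.

  Suppose there are unit vectors \(v\in z\Hils\) and
  \(v'\in(1-z)\Hils\).  Since \(z_1=z\), lower semicontinuity gives
  \(\ip{v}{z_gv}\to1\) for \(g\to1\).  Similarly,
  \(\ip{v'}{(1-z)_gv'}\to1\).  The projections \(z_g\) and
  \((1-z)_g\) are orthogonal, so \(\ip{v'}{z_gv'}\to0\).  Then
  \(z(u)\) is not a scalar if \(u\ge0\) is nonzero and supported
  near~\(1\).  This contradiction shows that \(z\in\{0,1\}\).
\end{proof}

We use topological amenability~\cite{ADR} in the following form.

\begin{definition}
  \label{def:amenable}
  The groupoid~\(G\) is \emph{amenable} if, for each compact
  \(D\subseteq G\) and \(\delta>0\), there is \(m\ge0\) in \(\Cc(G)\)
  such that \(\int m\dd\alpha^x\le1\) for all \(x\in G^0\), with
  equality on \(r(D)\cup s(D)\), and
  \[
    \int\abs{m(g)-m(\gamma^{-1}g)}\dd\alpha^{r(\gamma)}(g)\le\delta
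    \qquad\text{for all }\gamma\in D.
  \]
\end{definition}

Transformation groupoids of amenable groups are amenable.  So are the
isotropy groups \(H=G_x^x\) of an amenable groupoid.  Indeed,
let~\(m\) belong to a nonempty compact \(D\subseteq H\).  Choose
\(b\ge0\) in \(\Cc(G^x)\) with \(\int_H b(h^{-1}g)\dd h\le1\), with
equality on \(G^x\cap\supp m\).  Then
\(h\mapsto\int m(g)b(h^{-1}g)\dd\alpha^x(g)\) satisfies the same
conditions on~\(H\).

\begin{theorem}
  \label{the:main}
  Let~\(G\) be an amenable, Hausdorff, locally compact groupoid with a
  Haar system and let~\(\A\) be any Fell bundle over~\(G\).  Every
  ideal in \(\Cst(G,\A)\) is an intersection of ideals
  \(\ker\Ind_K^G\sigma\), where~\(K\) is a closed subgroup of an
  isotropy group of~\(G\) and~\(\sigma\) is a primitive representation
  of~\(\A|_K\).
\end{theorem}

The proof occupies the next three sections.  We note one consequence
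first.

\begin{corollary}
  In this situation, a primitive ideal~\(J\) that is locally closed in
  the primitive ideal space has the form \(\ker\Ind_K^G\sigma\) with
  \(K\) and~\(\sigma\) as above.
\end{corollary}

\begin{proof}
  The quotient by~\(J\) has a smallest nonzero ideal.  So~\(J\) is not
  an intersection of strictly larger ideals.
\end{proof}

\section{Transitive groupoids}
\label{sec:transitive}

Call~\(G\) \emph{openly transitive} if \(r\colon G_y\to G^0\) is open
and surjective for all \(y\in G^0\).  For any~\(G\) and any closed
subgroup \(K\subseteq G_x^x\), the space \(G_x/K\) is locally compact
and Hausdorff, and \(G\ltimes(G_x/K)\) is openly transitive.

Let~\(G\) be openly transitive, \(y\in G^0\) and \(K=G_y^y\).  For
\(f,g\in\E_y\), let
\[
  \IP{f}{g}(\gamma)=\int_K f(\gamma z\kappa)g(z\kappa)^*\dd\kappa,
  \qquad\text{where }z\in G_y,\ r(z)=s(\gamma).
\]
This does not depend on~\(z\).  It is continuous in~\(\gamma\) because
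\(r|_{G_y}\) is open.  So \(\IP{f}{g}\in\Cc(G,\A)\).  The invariance of
the measures gives
\begin{equation}
  \label{eq:identities}
  \begin{aligned}
    \IP{f}{g}^*&=\IP{g}{f},&\qquad F*\IP{f}{g}&=\IP{F*f}{g},\\
    \IP{f\cdot k}{g}&=\IP{f}{g\cdot k^*},&
    \IP{f}{g}*f'&=f\cdot\ip{g}{f'}_K.
  \end{aligned}
\end{equation}

\begin{lemma}
  \label{lem:units}
  \begin{enumerate}
  \item \label{u1} Let~\(G\) be arbitrary, \(K\subseteq G_y^y\) a
    closed subgroup and \(f_1,\dotsc,f_n\in\E_y\).  There is a
    net~\((g_\lambda)\) in~\(\E_y\) with
    \(f_i\cdot\ip{g_\lambda}{g_\lambda}_K\to f_i\) for all~\(i\).
  \item \label{u2} Let~\(G\) be openly transitive.  Each
    \(F\in\Cc(G,\A)\) is a limit of finite sums
    \(\sum_j\IP{f_j}{g_j}*F\) with \(y_j\in G^0\) and
    \(f_j,g_j\in\E_{y_j}\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(\varepsilon>0\).  For~\ref{u1}, choose a positive contraction
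  \(e\in A_y\) such that \(\norm{f_i(z)e^2-f_i(z)}<\varepsilon\) for
  all \(i,z\), and \(a\in\E_y\) with \(a(y)=e\).  The norm on~\(\A\) is
  upper semicontinuous and the~\(f_i\) have compact support.  So there
  is an arbitrarily small neighbourhood~\(V\) of~\(y\) in~\(G_y\) with
  \[
    \norm{f_i(z_0z'^{-1}z)a(z)^*a(z')-f_i(z_0)}<\varepsilon
  \]
  for all \(z_0\in G_y\) and all \(z,z'\in V\) with the same range.
  Choose \(\vartheta\ge0\) in \(\Cc(V)\) with
  \(\iint\vartheta(z)\vartheta(z\kappa^{-1})
  \dd\tilde\alpha_y(z)\dd\kappa=1\), and let \(g=\vartheta a\).  Then
  \((f_i\cdot\ip{g}{g}_K)(z_0)\) is an average of vectors
  \(\varepsilon\)-close to~\(f_i(z_0)\).

  For~\ref{u2}, the same argument gives, for each \(y\in r(\supp F)\),
  a section \(a_y\in\E_y\) and an open neighbourhood~\(V_y\) of~\(y\)
  in~\(G_y\) with
  \[
    \norm{a_y(z)a_y(z')^*F(z'z^{-1}\gamma)-F(\gamma)}<\varepsilon
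    \qquad\text{for }z,z'\in V_y,\ \gamma\in G^{r(z)}.
  \]
  Finitely many of the open sets \(r(V_{y_j})\) cover \(r(\supp F)\).
  Choose \(\vartheta_j,\vartheta_j'\ge0\) in \(\Cc(V_{y_j})\) such that
  \(\int\vartheta_j'\dd\tilde\alpha_{y_j}=1\) and such that the
  functions \(r(z)\mapsto\int\vartheta_j(z\kappa)\dd\kappa\) add up to
  at most~\(1\), and to~\(1\) on \(r(\supp F)\).  Then
  \(\sum_j\IP{\vartheta_ja_{y_j}}{\vartheta_j'a_{y_j}}*F\) is uniformly
  \(\varepsilon\)-close to~\(F\).

  In both cases, the supports stay in a fixed compact set if the
  neighbourhoods do.
\end{proof}

\begin{proposition}
  \label{pro:transitive}
  If~\(G\) is openly transitive, then each irreducible
  representation~\(L\) of \(\Cst(G,\A)\) is induced from an irreducible
  representation of \(\Cst(G_y^y,\A)\) for some \(y\in G^0\).
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:units}.\ref{u2}, there is~\(y\) with
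  \(L(\IP{\E_y}{\E_y})\ne0\).  Let \(K=G_y^y\), let~\(L\) act
  on~\(\Hils\), and let~\(\bar\E_y\) be the conjugate vector space.
  Equip \(\bar\E_y\odot\Hils\) with the form
  \[
    \ip{\bar f\otimes\xi}{\bar g\otimes\eta}
    =\ip{\xi}{L(\IP{f}{g})\eta}.
  \]
  By~\eqref{eq:identities},
  \(\IP{f_i\cdot\ip{g}{g}_K}{f_j}=\IP{f_i}{g}*\IP{f_j}{g}^*\).  So
  Lemma~\ref{lem:units}.\ref{u1} shows that the form is positive
  semidefinite.  The action
  \(k\cdot(\bar f\otimes\xi)=\overline{f\cdot k^*}\otimes\xi\) of
  \(\Cc(K,\A)\) satisfies~\ref{F1} by \eqref{eq:identities} and
  Lemma~\ref{lem:units}.\ref{u1}.  It defines a
  representation~\(\sigma\) of \(\Cst(K,\A)\).

  Equation~\eqref{eq:identities} also gives
  \(\IP{g_1}{g_2\cdot\ip{f_2}{f_1}_K}=\IP{f_1}{g_1}^**\IP{f_2}{g_2}\).
  Thus
  \[
    f\otimes(\bar g\otimes\xi)\mapsto L(\IP{f}{g})\xi
  \]
  is an isometric intertwiner from \(\Ind_K^G\sigma\) to~\(L\).  It is
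  nonzero, hence unitary.  Restricting
  Lemma~\ref{lem:units}.\ref{u1} to~\(K\) shows that
  \(\ip{\E_y}{\E_y}_K\) generates \(\Cst(K,\A)\) as an ideal.  So a
  nonzero summand of~\(\sigma\) induces a nonzero summand of~\(L\).
  Therefore, \(\sigma\) is irreducible.
\end{proof}

\section{Reduction to isotropy groups}
\label{sec:isotropy}

We first show that a pure state that lives on a compact piece of one
orbit gives an induced representation.  The orbit need not be locally
closed.

\begin{lemma}
  \label{lem:orbit}
  Let \(x\in G^0\) and \(C=r(D)\) for a compact subset
  \(D\subseteq G_x\).  Let~\(L\) be an irreducible representation of
  \(\Cst(G,\A)\) with a unit vector~\(\xi\) such that \(L(u)\xi=0\) for
  all \(u\in\Cc(G^0\setminus C)\).  Then~\(L\) is induced from an
  isotropy group.
\end{lemma}

\begin{proof}
  A section \(f\in\Cc(G,\A)\) that vanishes on \(s^{-1}(C)\) is a limit
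  of sections \(f\cdot(u\circ s)\) with \(u\in\Cc(G^0\setminus C)\).  So
  \(L(f)\xi=0\).  A section~\(f\) that vanishes on
  \(r^{-1}(C)\cap s^{-1}(C)\) is the sum of one that vanishes on
  \(s^{-1}(C)\) and one that vanishes on \(r^{-1}(C)\).  So
  \(\ip{\xi}{L(f)\xi}=0\) for such~\(f\).

  Let \(Y=G_x/G_x^x\) and let \(\tilde C\subseteq Y\) be the image
  of~\(D\).  The range map induces a continuous injection
  \(Y\to G^0\), and this maps~\(\tilde C\) homeomorphically onto~\(C\).
  So we may identify the space of arrows in \(G\ltimes Y\) with source
  in~\(\tilde C\) with \(s^{-1}(C)\subseteq G\).  For
  \(F\in\Cc(G\ltimes Y,\A)\), choose \(f\in\Cc(G,\A)\) that agrees
  with~\(F\) on this space, and let \([F]=L(f)\xi\).  The map
  \(F\mapsto[F]\) is well defined and continuous, and it has dense
  range.

  If \(f_1,f_2\) are chosen for \(F_1,F_2\), then \(f_1^**f_2\) and
  \(F_1^**F_2\) agree on \(r^{-1}(C)\cap s^{-1}(C)\).  Hence
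  \(\ip{[F_1]}{[F_2]}=\ip{\xi}{[F_1^**F_2]}\).  Now \ref{F1}
  and~\ref{F2} give a representation~\(\tilde L\) of
  \(\Cst(G\ltimes Y,\A)\) with \(\tilde L(F)[F']=[F*F']\).  It satisfies
  \(L(f)\tilde L(F)=\tilde L(f*F)\) for \(f\in\Cc(G,\A)\).  So it is
  irreducible.  By Proposition~\ref{pro:transitive}, it is induced
  from the isotropy group of some point \(zG_x^x\in Y\).  The source
  fibre and the isotropy group at this point are \(G_{r(z)}\) and
  \(G_{r(z)}^{r(z)}\).  Thus~\(L\) is induced from
  \(G_{r(z)}^{r(z)}\).
\end{proof}

\begin{theorem}
  \label{the:isotropy}
  Let~\(G\) be amenable.  Every ideal~\(J\) in \(\Cst(G,\A)\) is an
  intersection of kernels of irreducible representations that are
  induced from isotropy groups.
\end{theorem}

\begin{proof}
  Let \(f=b^**b\) with \(b\in\Cc(G,\A)\) and \(\norm{f+J}=1\), and let
  \(0<\varepsilon<1\).  It suffices to find such a
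  representation~\(L\) with \(L(J)=0\) and
  \(\norm{L(f)}\ge1-\varepsilon\).  Start with any
  representation~\(L_0\) that vanishes on~\(J\) and has a unit
  vector~\(\xi\) with \(\ip{\xi}{L_0(f)\xi}=1\).  Choose~\(m\) as in
  Definition~\ref{def:amenable} for \(D=\supp f\) and
  \(\delta=\varepsilon/\norm{f}_I\), where \(\norm{f}_I\) is the
  \(I\)-norm.

  Let~\(\mathcal U\) be a finite open cover of \(S=s(\supp m)\).  Choose
  finitely many \(\chi_i\ge0\) in \(\Cc(G^0)\) that are subordinate
  to~\(\mathcal U\) and add up to~\(1\) on~\(S\).  Define
  \(\psi_i\in\Cc(G^0)\) by
  \[
    \psi_i(x)=\Bigl(\int m(g)\chi_i(s(g))\dd\alpha^x(g)\Bigr)^{1/2}.
  \]
  Then \(\sum_i\psi_i^2\le1\), with equality on \(r(D)\cup s(D)\).  If
  \(\gamma\in D\), then
  \[
    \sum_i\bigl(\psi_i(r(\gamma))-\psi_i(s(\gamma))\bigr)^2
    \le\sum_i\abs[\big]{\psi_i(r(\gamma))^2-\psi_i(s(\gamma))^2}
    \le\delta.
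  \]
  So \(1-\delta\le\sum_i\psi_i(r(\gamma))\psi_i(s(\gamma))\le1\).  This
  implies \(\norm{f-\sum_i\psi_if\psi_i}_I\le\varepsilon\).  The vectors
  \(\xi_i=L_0(\psi_i)\xi\) therefore satisfy
  \[
    \sum_i\ip{\xi_i}{L_0(f)\xi_i}\ge1-\varepsilon,\qquad
    \sum_i\norm{\xi_i}^2\le1.
  \]
  Hence there is~\(i\) such that \(\xi_i\ne0\) and the vector
  state~\(\varphi_{\mathcal U}\) of \(\xi_i/\norm{\xi_i}\) satisfies
  \(\varphi_{\mathcal U}(f)\ge1-\varepsilon\).  Write
  \(\psi_{\mathcal U}=\psi_i\) and
  \(S_{\mathcal U}=S\cap\supp\chi_i\) for this index.

  Direct the covers by refinement.  Pass to a subnet along which
  \(\varphi_{\mathcal U}\) converges weak\(^*\) to a positive
  functional~\(\varphi\) and chosen points of~\(S_{\mathcal U}\)
  converge to some \(x\in S\).  Then~\(S_{\mathcal U}\) is eventually
  contained in each neighbourhood of~\(x\).  Let
  \(C=r(G_x\cap\supp m)\) and \(u\in\Cc(G^0\setminus C)\).  The compact
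  set \(s(\supp m\cap r^{-1}(\supp u))\) does not contain~\(x\).  So
  \(u\psi_{\mathcal U}=0\) eventually.  It follows that~\(\varphi\)
  vanishes on the left ideal
  \[
    J+\Cst(G,\A)\cdot\Cc(G^0\setminus C).
  \]
  The positive functionals of norm at most~\(1\) that vanish on a given
  left ideal form a compact face.  Since
  \(\varphi(f)\ge1-\varepsilon\), this face contains a pure state whose
  value on~\(f\) is at least \(1-\varepsilon\).
  Lemma~\ref{lem:orbit} applies to its GNS representation.
\end{proof}

\section{Fell bundles over groups}
\label{sec:groups}

Let~\(H\) be an amenable, locally compact group, \(\A\) a Fell bundle
over~\(H\), and~\(J\) an ideal in \(\Cst(H,\A)\).  Fix \(f=b^**b\) with
\(b\in\Cc(H,\A)\) and \(\norm{f+J}=1\), and fix \(0<\varepsilon<1\).
Our goal is the following statement.

\begin{proposition}
  \label{pro:group}
  There are a closed subgroup \(K'\subseteq H\) and a primitive
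  representation~\(\sigma\) of~\(\A|_{K'}\) such that
  \(\pi=\Ind_{K'}^H\sigma\) vanishes on~\(J\) and
  \(\norm{\pi(f)}\ge(1+\varepsilon)^{-1}\).
\end{proposition}

\subsection{A function on the space of subgroups}

By amenability, there is \(m\ge0\) in \(\Cc(H)\) with \(\int m=1\) such
that the function
\[
  d=\int\norm{f(h)}\,\abs{m-h\cdot m}\ddp h\in\Cc(H)
\]
has integral less than~\(\varepsilon\).  Choose \(w\in\Cc(H)\) with
\(w\ge m+d\) and \(\int w\le1+\varepsilon\), such that \(w>0\) on
\(\supp m\cup(\supp f)(\supp m)\).  The functions \(m\) and~\(w\) remain
fixed from now on.

A \emph{measure family} on a locally compact \(H\)-space~\(\Omega\) is a
family of Radon measures \((\theta_\omega)_{\omega\in\Omega}\) on~\(H\)
with two properties.  First, \(\theta_{h\omega}\) is the left translate
of~\(\theta_\omega\) by~\(h\).  Secondly, the function
\(\theta(u)\colon\omega\mapsto\int u\dd\theta_\omega\) is continuous and
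bounded for each \(u\in\Cc(H)\).  For a system \((\pi,M)\)
over~\(\Omega\), let
\[
  Q_\theta=\RE\bigl(M(\theta(m))\pi(f)\bigr),\qquad
  W_\theta=M(\theta(w)).
\]
Both operators are \emph{additive} in~\(\theta\).

If \(K\subseteq H\) is a closed subgroup, then
\(u_K(zK)=\int_K u(z\kappa)\dd\kappa\) defines a measure family
on~\(H/K\).  We write \(Q_K\) and~\(W_K\) for the resulting operators.

\begin{definition}
  Let \(v(K)\) be the infimum of all \(t\ge0\) such that
  \(Q_K\le tW_K\) for all systems \((\pi,M)\) over~\(H/K\) with
  \(\pi(J)=0\).
\end{definition}

This does not depend on the normalisation of the Haar measure
on~\(K\).  For \(K=H\), we get \(Q_H=\pi(f)\) and \(W_H=\int w\).  Thus
\begin{equation}
  \label{eq:vH}
  v(H)\ge(1+\varepsilon)^{-1}>1/2.
\end{equation}

The next lemma links~\(v\) to the norm.  Its proof uses the IMS
localisation formula from the theory of Schr\"odinger operators
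(see~\cite{CFKS}).

\begin{lemma}
  \label{lem:IMS}
  Each system \((\pi,M)\) over~\(H/K\) satisfies
  \(Q_K\le\max\{\norm{\pi(f)},1/2\}\,W_K\).
\end{lemma}

\begin{proof}
  Let \(\psi=m_K^{1/2}\) and \(T_h=M(\psi-h\cdot\psi)\).  Then
  \[
    Q_K-M(\psi)\pi(f)M(\psi)=\frac12\int T_h^2\,\pi(f(h))\ddp h,
    \qquad
    T_h\pi(f(h))=-\pi(f(h))T_{h^{-1}}.
  \]
  Both \(\norm{f(h)}\) and~\(\mathrm d'h\) are invariant under
  inversion.  So the quadratic form of the difference above at a
  vector~\(\xi\) is at most
  \[
    \frac12\int\norm{f(h)}\norm{T_h\xi}\norm{T_{h^{-1}}\xi}\ddp h
    \le\frac12\int\norm{f(h)}\norm{T_h\xi}^2\ddp h
    \le\frac12\ip{\xi}{M(d_K)\xi}.
  \]
  The last step uses
  \((\psi-h\cdot\psi)^2\le\abs{m_K-h\cdot m_K}\le\abs{m-h\cdot m}_K\).
  Therefore,
  \(Q_K\le\norm{\pi(f)}M(m_K)+\frac12M(d_K)\).  Now use \(m+d\le w\).
\end{proof}

Let \(\Sub(H)\) be the space of closed subgroups of~\(H\) with the Fell
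topology.  It is compact and Hausdorff.  The Haar measures may be
normalised so that \(K\mapsto\int_K u\) is continuous for all
\(u\in\Cc(H)\); see \cite{Gli} and \cite[Appendix~H]{Wil}.

\begin{lemma}
  \label{lem:usc}
  The function~\(v\) is upper semicontinuous on \(\Sub(H)\).  If
  \(v(K)>0\), then there are an irreducible system \((\pi,M)\)
  over~\(H/K\) with \(\pi(J)=0\) and a vector~\(\xi\) with
  \(\ip{\xi}{Q_K\xi}=v(K)\) and \(\ip{\xi}{W_K\xi}=1\).
\end{lemma}

\begin{proof}
  Let~\(\Omega\) be the union of the spaces~\(H/K\), topologised as a
  quotient of \(H\times\Sub(H)\).  The equivalence relation is closed
  and the quotient map is open.  So~\(\Omega\) is a Hausdorff, locally
  compact \(H\)-space.  The functions~\(u_K\) combine to a function
  \(u_\bullet\in\Cc(\Omega)\).  Let~\(B\) be the quotient of
  \(\Cst(H\ltimes\Omega,\A)\) by the ideal generated by~\(J\).  It is a
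  \(\Cont(\Sub(H))\)-\(\Cst\)-algebra.  The representations of its fibre
  at~\(K\) are the systems over~\(H/K\) with \(\pi(J)=0\).

  The operators~\(Q_K\) are the images of the section
  \[
    Q(h,\omega)=\tfrac12\bigl(m_\bullet(h\omega)+m_\bullet(\omega)\bigr)f(h)
  \]
  over \(H\ltimes\Omega\).  The ranges and sources of the arrows in its
  support lie in a compact set on which \(w_\bullet>0\).  Choose
  \(\chi\ge0\) in \(\Cc(\Omega)\) with \(\chi^2w_\bullet\le1\), with
  equality on this compact set.  Let \(E=\chi Q\chi\in B\).  Then
  \(Q=w_\bullet^{1/2}Ew_\bullet^{1/2}\).  So for \(t\ge0\), the
  inequality \(Q\le tw_\bullet\) holds in a representation if and only
  if \(E\le t\) holds there.  Thus \(v(K)\) is the norm of the positive
  part of~\(E\) in the fibre at~\(K\).  Such norm functions are upper
  semicontinuous.

  If \(v(K)>0\), then some pure state on the fibre has the value
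  \(v(K)\) on~\(E\).  Let~\(\eta\) be its cyclic vector and
  \(\xi=M(\chi)\eta\).  Then \(\ip{\xi}{Q_K\xi}=v(K)\) and
  \(\ip{\xi}{W_K\xi}\le1\).  Equality holds because
  \(Q_K\le v(K)W_K\).
\end{proof}

\subsection{Arbitrary systems of imprimitivity}

Next we show that~\(v\) also controls systems that are not transitive.
Let~\(H_\omega\) denote the stabiliser of~\(\omega\).

\begin{lemma}
  \label{lem:key}
  Let~\(\theta\) be a measure family on~\(\Omega\) and \(t\ge0\).  Assume
  that \(v(H_{g^{-1}\omega})\le t\) for all \(\omega\in\Omega\) and
  \(g\in\supp\theta_\omega\).  Then \(Q_\theta\le tW_\theta\) for each
  system \((\pi,M)\) over~\(\Omega\) with \(\pi(J)=0\).
\end{lemma}

\begin{proof}
  The operator \(tW_\theta-Q_\theta\) is the image of a selfadjoint
  multiplier of \(\Cst(H\ltimes\Omega,\A)\).  Apply
  Theorem~\ref{the:isotropy} to the amenable groupoid
  \(H\ltimes\Omega\) and the kernel of \((\pi,M)\).  It gives a faithful
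  family of representations of the quotient, each induced from a
  stabiliser.  They all vanish on~\(J\), and they are jointly faithful
  on the multiplier algebra of the quotient.  So we may assume that
  \((\pi,M)\) is induced from \(K=H_\omega\) for some
  \(\omega\in\Omega\).  Then~\(M\) factors through a system \((\pi,M')\)
  over~\(H/K\), and \(\theta(u)\) acts by the function
  \(zK\mapsto\int u(zg)\dd\theta_\omega(g)\).

  The measure~\(\theta_\omega\) is left \(K\)-invariant.  Take a Bruhat
  function \(\beta\ge0\) on~\(H\).  That is, \(\beta\) is continuous,
  \(\int_K\beta(\kappa^{-1}g)\dd\kappa=1\) for all \(g\in H\), and
  \(KD\cap\supp\beta\) is compact for compact~\(D\).  Then
  \begin{equation}
    \label{eq:mixture}
    \int u(zg)\dd\theta_\omega(g)=\int\beta(g)u^g(zK)\dd\theta_\omega(g),
    \qquad u^g(zK)=\int_K u(z\kappa g)\dd\kappa.
  \end{equation}
  The map \(zK\mapsto zg(g^{-1}Kg)\) is an \(H\)-equivariant
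  homeomorphism \(H/K\cong H/g^{-1}Kg\).  It turns~\(u^g\) into
  \(u_{g^{-1}Kg}\) for a suitable Haar measure.  Since
  \(g^{-1}Kg=H_{g^{-1}\omega}\), the assumption gives
  \[
    \RE\ip{M'(m^g)\xi}{\pi(f)\xi}\le t\ip{\xi}{M'(w^g)\xi}
  \]
  for all \(g\in\supp\theta_\omega\) and all vectors~\(\xi\).  If~\(\xi\)
  lies in the range of \(M'(\Cc(H/K))\), then only a compact set
  of~\(g\) contributes to~\eqref{eq:mixture}.  Integrating against
  \(\beta\dd\theta_\omega\) gives
  \(\ip{\xi}{Q_\theta\xi}\le t\ip{\xi}{W_\theta\xi}\).  These
  vectors~\(\xi\) are dense.
\end{proof}

\subsection{Minimal subgroups and the proof of the main theorem}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:group}}]
  By Lemma~\ref{lem:usc}, \(v\) attains its maximum~\(t\) on a closed
  subset of \(\Sub(H)\).  A decreasing net of closed subgroups converges
  to its intersection.  So Zorn's Lemma gives a subgroup~\(K\) that is
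  minimal among those with \(v(K)=t\).  Take \((\pi,M)\) and~\(\xi\)
  for~\(K\) as in Lemma~\ref{lem:usc}.  Then Lemma~\ref{lem:IMS}
  and~\eqref{eq:vH} imply
  \(\norm{\pi(f)}\ge t\ge(1+\varepsilon)^{-1}\).

  Apply Proposition~\ref{pro:transitive} to \(H\ltimes H/K\).  It gives
  \(z\in H\) and an irreducible representation~\(\sigma\)
  of~\(\A|_{K'}\) for \(K'=zKz^{-1}\) with \(\pi=\Ind_{K'}^H\sigma\).
  Here \(M(u)\) is pointwise multiplication by \(g\mapsto u(gzK)\).  We
  claim that~\(\sigma\) is primitive.

  Suppose that \((\sigma,N)\) is a system over a \(K'\)-space~\(X\) and
  that~\(N\) is not scalar-valued.  The points that are not fixed
  by~\(K'\) form an open invariant subset~\(X_0\).  If~\(N\) vanished on
  \(\Cont_0(X_0)\), then it would commute with~\(\sigma\) and be
  scalar-valued.  Since~\(\sigma\) is irreducible, \(N\) is therefore
  nondegenerate on \(\Cont_0(X_0)\).  So we may assume that~\(X\) has no
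  fixed points.

  Let \((\pi,\tilde N)\) be the system over \(\Omega=H\times_{K'}X\) from
  Lemma~\ref{lem:induction}.\ref{ind3}.  Transport the Haar measure
  from~\(K\) to~\(K'\).  Each \(F\ge0\) in \(\Cb(X)\) defines a measure
  family~\(\theta^F\) on~\(\Omega\) by
  \[
    \theta^F(u)[g,x]=\int_{K'}u(g\kappa z)F(\kappa^{-1}x)\dd\kappa.
  \]
  For \(F=1\), we get \(Q_{\theta^1}=Q_K\) and \(W_{\theta^1}=W_K\).  A
  point in the support of~\(\theta^F_{[g,x]}\) has the form
  \(g\kappa z\) with \(x'=\kappa^{-1}x\in\supp F\).  The stabiliser of
  \((g\kappa z)^{-1}[g,x]=[z^{-1},x']\) is \(z^{-1}K'_{x'}z\).

  Now let \(F\in\Cc(X)\) be nonzero with \(0\le F\le1\).
  Let~\(\mathcal S\) be the set of all closed subgroups that are
  contained in \(z^{-1}K'_{x'}z\) for some \(x'\in\supp F\).  It is
  closed in \(\Sub(H)\) because \(\supp F\) is compact.  Its elements
  are proper subgroups of~\(K\) because~\(X\) has no fixed points.  The
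  minimality of~\(K\) gives \(v<t\) on~\(\mathcal S\).  Since~\(v\) is
  upper semicontinuous, it has a maximum \(t'<t\) on~\(\mathcal S\).
  Apply Lemma~\ref{lem:key} to~\(\theta^F\) with the bound~\(t'\) and
  to~\(\theta^{1-F}\) with the bound~\(t\).  This gives
  \[
    Q_K=Q_{\theta^F}+Q_{\theta^{1-F}}
    \le t'W_{\theta^F}+tW_{\theta^{1-F}}
    =tW_K-(t-t')W_{\theta^F}.
  \]
  Since \(\ip{\xi}{Q_K\xi}=t\ip{\xi}{W_K\xi}\), it follows that
  \(\ip{\xi}{W_{\theta^F}\xi}=0\).  Let~\(F\) run through an approximate
  unit of \(\Cont_0(X)\).  Then \(\theta^F(w)\to\theta^1(w)\), boundedly
  and uniformly on compact subsets of~\(\Omega\).  So
  \(W_{\theta^F}\to W_K\) strongly.  This contradicts
  \(\ip{\xi}{W_K\xi}=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  Since \(f\) and~\(\varepsilon\) are arbitrary,
  Proposition~\ref{pro:group} proves the theorem for groups.  In
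  general, Theorem~\ref{the:isotropy} writes an ideal as an
  intersection of ideals \(\ker\Ind_H^G\varrho\) for isotropy
  groups~\(H\).  These groups are amenable.  So
  \(\ker\varrho=\bigcap_i\ker\Ind_{K_i}^H\sigma_i\) with
  primitive~\(\sigma_i\).  Then Lemma~\ref{lem:induction} gives
  \(\ker\Ind_H^G\varrho=\bigcap_i\ker\Ind_{K_i}^G\sigma_i\).
\end{proof}

\section{Stabilisers and the quasi-orbit space}
\label{sec:stabilisers}

Throughout this section, \(G\) is amenable.  We say that \(g\in G_x^x\)
\emph{fixes} a prime ideal~\(P\) of~\(A_x\) if
\(P=\{a\in A_x:\A_g^*a\A_g\subseteq P\}\).  For the Fell bundle of an
action, this has the usual meaning.  Prime ideals are primitive
if~\(A_x\) is separable or of type~I.

\begin{corollary}
  \label{cor:EH}
  In Theorem~\textup{\ref{the:main}}, the restriction of~\(\sigma\) to
  the unit fibre is a factor representation, so that its kernel~\(P\)
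  is prime.  We may arrange that all elements of~\(K\) fix~\(P\).
\end{corollary}

\begin{proof}
  The first claim is Proposition~\ref{pro:factor} for \(R=\{1\}\).  So
  each ideal in the unit fibre acts either by zero or nondegenerately.
  Let~\(K_0\) be the set of \(\kappa\in K\) with
  \(\sigma(\A_\kappa)\ne0\).  For \(\kappa\in K_0\), the ideals spanned
  by \(\A_\kappa\A_\kappa^*\) and \(\A_\kappa^*\A_\kappa\) act
  nondegenerately.  It follows that~\(\kappa\) fixes~\(P\) and
  that~\(K_0\) is a subgroup.  It is open by continuity.  Now
  \(\Ind_K^G\sigma=\Ind_{K_0}^G\sigma|_{K_0}\) because the inner products
  coincide.  A system for~\(\sigma|_{K_0}\) over~\(X\) is also a system
  for~\(\sigma\) over \(K\times_{K_0}X\).  So~\(\sigma|_{K_0}\) is
  primitive, and we may replace~\(K\) by~\(K_0\).
\end{proof}

The following corollary uses the results in
\cite[Sections 7.3 and~8]{BHM}.  They say that Fell
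ideals~\(\mathcal I\) in~\(\A\) correspond to invariant ideals in~\(A\),
to open subsets of~\(\widehat A\) that are invariant under the dual
action \(\sigma\mapsto\A_g\otimes\sigma\), and to open subsets of the
quasi-orbit space.  In addition,
\(\Cst(G,\A)/\Cst(G,\mathcal I)\cong\Cst(G,\A/\mathcal I)\).

\begin{corollary}
  \label{cor:free}
  Assume that only unit arrows fix prime ideals.  Then each ideal in
  \(\Cst(G,\A)\) is \(\Cst(G,\mathcal I)\) for a Fell
  ideal~\(\mathcal I\).  So the ideal lattice of \(\Cst(G,\A)\) is the
  lattice of open subsets of the quasi-orbit space.
\end{corollary}

\begin{proof}
  Let~\(J\) be an ideal.  Each \(\sigma\in\widehat A\) factors through
  one fibre~\(A_x\).  Let~\(Z\) be the set of \(\sigma\in\widehat A\) for
  which \(\Ind\sigma=\Ind_{\{x\}}^G\sigma\) vanishes on~\(J\).  By
  Corollary~\ref{cor:EH}, \(J=\bigcap_{\sigma\in Z}\ker\Ind\sigma\).  The
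  set~\(Z\) is closed because \(\Ind\) is induction by the regular
  representation on a Hilbert \(A\)-module.  For \(g\in G_x\),
  \(a\in\A_g\) and \(f\in\E_{r(g)}\), let \(f_a(z)=f(zg^{-1})a\).  The map
  \(f\otimes(a\otimes v)\mapsto f_a\otimes v\) embeds
  \(\Ind(\A_g\otimes\sigma)\) into \(\Ind\sigma\).  So~\(Z\) is invariant.
  Let~\(\mathcal I\) be the Fell ideal that belongs to its complement.
  Then~\(J\) is the kernel of \(\Cst(G,\A)\to\Cred(G,\A/\mathcal I)\).
  The same argument for the zero ideal in \(\Cst(G,\A/\mathcal I)\)
  shows that this algebra is equal to \(\Cred(G,\A/\mathcal I)\).  Thus
  \(J=\Cst(G,\mathcal I)\).
\end{proof}

For discrete nilpotent groups, results like the next one go back to
Howe~\cite{How}.

\begin{corollary}
  Let~\(\A\) be a Fell line bundle and assume that all isotropy groups
  of~\(G\) are nilpotent.  Then every ideal in \(\Cst(G,\A)\) is an
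  intersection of kernels of representations induced from
  one-dimensional representations.
\end{corollary}

\begin{proof}
  Let~\(\sigma\) be a primitive representation of~\(\A|_K\).  It maps
  \(K\) onto a nilpotent group of projective unitaries.  Suppose that
  this group is nontrivial, and let the unitary~\(U\) represent a
  nontrivial central element.  Then
  \(\sigma(b)U=\chi(\kappa)U\sigma(b)\) for \(b\in\A_\kappa\), with a
  continuous character~\(\chi\) of~\(K\).  So the functional calculus
  of~\(U\) gives a system over~\(\T\) that is not scalar-valued.  This is
  impossible.  Hence~\(\sigma\) is scalar-valued and irreducible.
\end{proof}

\section{Two counterexamples}
\label{sec:examples}

If the unit fibres are of type~I, then the representations~\(\sigma\) in
Corollary~\ref{cor:EH} restrict to multiples of irreducible
representations, as in Mackey's analysis.  The first example shows that
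this cannot be achieved in general, even for a compact Lie group acting
on a simple, separable, nuclear \(\Cst\)-algebra.

\begin{example}
  Let~\(A\) be an irrational rotation algebra with trace~\(\tau\).  Let
  \(G=\T^2\rtimes\Z/4\) act by the gauge action and the Fourier
  automorphism.  By Takai duality, \(A\rtimes\T^2\) is the algebra of
  compact operators on \(L^2(A,\tau)\).  So \(A\rtimes G\) is a direct sum
  of four copies of this algebra.  Tensoring with a faithful
  character~\(\chi\) of~\(\Z/4\) permutes its four maximal ideals
  cyclically.

  Let \(K\subseteq G\) be closed and let~\(\sigma\) be a representation of
  \(A\rtimes K\) that restricts to a multiple of an irreducible
  representation of~\(A\).  We claim that \(\ker\Ind_K^G\sigma\) is not
  maximal.  If~\(K\) does not map onto~\(\Z/4\), then this kernel is
  invariant under~\(\chi^2\).  If~\(K\) is infinite and maps
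  onto~\(\Z/4\), then its Lie algebra is nonzero and invariant under a
  quarter turn, so that \(K=G\).  Then~\(\sigma|_A\) is a multiple of
  \(L^2(A,\tau)\) and has type~II, which we excluded.

  Finally, let~\(K\) be finite.  Elements outside~\(\T^2\) act
  nontrivially on \(\mathrm K_1(A)\).  An inner gauge automorphism is
  implemented by an eigenvector of the gauge action, that is, by a
  monomial; so it is trivial or of infinite order.  Thus~\(K\) acts by
  outer automorphisms, and \(A\rtimes K\) is simple by~\cite{Kis}.  Then
  \(\sigma\) has the same kernel as a regular representation.  So
  \(\Ind_K^G\sigma\) is faithful by Lemma~\ref{lem:induction}.  This
  proves the claim.  Hence no maximal ideal in \(A\rtimes G\) is an
  intersection of kernels of this special kind.
\end{example}

The second example shows that intersections are needed in Theorems
\ref{the:main} and~\ref{the:isotropy}, even for primitive ideals.

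\begin{example}
  Let~\(\Lambda\) be a set whose cardinality exceeds the continuum.  Let
  \(\Z\) act diagonally by the shift on \(X=(\{0,1\}^\Z)^\Lambda\).  The
  product measure~\(\mu\) is mixing and has full support.  So the
  representation of \(\Cont(X)\rtimes\Z\) on \(L^2(X,\mu)\) is irreducible
  and faithful on~\(\Cont(X)\).  The space~\(X\) is not separable, so no
  orbit is dense.  A representation induced from a subgroup of the
  isotropy group at~\(x\) annihilates all functions that vanish on the
  orbit of~\(x\).  Therefore, it cannot have the same kernel as the
  representation on \(L^2(X,\mu)\).
\end{example}

\end{document}
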